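# SPACE-BOUNDED VERIFICATION OF ONE-WAY PROOFS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine the power of space-bounded probabilistic verifiers that read a proof once, use private coins, have no time limit, and must reject nonmembers with high probability. For logarithmic space, this class was known to lie between PSPACE and nondeterministic doubly exponential time. We show that it equals PSPACE.

Firstly, we prove that a long product of stochastic matrices is stable under small relative changes of all its factors. For a fixed dimension, the loss is only polylogarithmic in the length.

Secondly, we show that a proof of doubly exponential length can be replaced by nested restart loops, with nesting depth linear in the number of configurations of the verifier.

Finally, we guess and evaluate such loops in polynomial space. This also shows that approximating the safety value of a probabilistic automaton is PSPACE-complete.

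## 1. INTRODUCTION

A machine with little memory can profit from a very long run, since repetition lets rare events decide the outcome. The automata with restart in the thesis of Yakaryılmaz [1] (see also [2]) isolate this effect. If one round accepts with probability $p^a$ and rejects with probability $p^r$, then the machine accepts with probability

$$\frac{p^a}{p^a+p^r} \tag{1}$$

[1, Lemma 5.1]. Only the ratio of the two numbers matters, however small they are. The thesis uses this to design recognizers. We bound the power of proof systems, which the thesis does not consider, and a similar ratio appears in one step of our algorithm.

Space-bounded verifiers were studied by Dwork and Stockmeyer [3] and by Condon and Lipton [4]. In a *one-way* system, the proof is a fixed string. With logarithmic space and polynomial time, such systems verify exactly NP [5]. Without the time limit, the known bounds, surveyed in [6], are

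$$\mathrm{PSPACE}\subseteq\text{oneway-IP}(\log n)\subseteq \mathrm{NTIME}\big(2^{2^{\mathrm{poly}(n)}}\big).$$

The upper bound comes from the convergence estimate of [4] for time-varying Markov chains. By guessing the proof while storing the verifier's distribution with exponentially many bits, one can lower it to EXPSPACE. To our knowledge, nothing better was known. We close the gap:

$$\text{oneway-IP}(\log n)=\mathrm{PSPACE}.$$

The difficulty is that doubly exponentially small probabilities matter, and rounding errors can accumulate over doubly exponentially many steps. Restart loops remove this difficulty. As in (1), a loop can be evaluated at once from a few leading digits of the probabilities in one round. Our main task is to show that nested loops can imitate every proof.

Section 2 gives the definitions. In Section 3, we prove the stability theorem through a bound on martingales with few values. Stability of this kind is known for homogeneous chains [7, 8]. Martingales with few values were studied by Sonin [9], and Chazelle's $s$-energy [10] is a related quantity for averaging systems.

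In Section 4, we obtain the normal form. Bounded nesting of iterations is also behind the polynomial-space algorithms for distance automata [11] and leaktight probabilistic automata [12]. Those algorithms answer qualitative questions, whereas we approximate probabilities for arbitrary automata.

Section 5 contains the algorithm, which uses the subtraction-free elimination of [13], and the characterization. Section 6 is the conclusion.

## 2. PRELIMINARIES

### 2.1. Basic Notation

1. Distributions are row vectors. A stochastic matrix, not necessarily square, is nonnegative and has row sums 1. Inequalities and absolute values of matrices are entrywise.
2. We write $P\approx_\delta P'$ if $e^{-\delta}P'\le P\le e^{\delta}P'$. These errors add when nonnegative matrices are multiplied.
3. If the last factor in a product of stochastic matrices has all entries at least $\eta$, then so does the product. We use this without comment.
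4. Martingales are defined on finite probability spaces, and $\log$ has base 2.

### 2.2. Definitions

A *one-way verifier* is a Turing machine with fair coins, a two-way read-only input tape, a work tape, and a one-way read-only proof tape. The proof is an infinite string over a finite alphabet $\Omega$. A language $L$ is in $\text{oneway-IP}(s)$ if, for some $\epsilon_0<\frac12$, there is a verifier using space $O(s(n))$ such that:

- for $x\in L$, some proof is accepted with probability at least $1-\epsilon_0$;
- for $x\notin L$, every proof is rejected with probability at least $1-\epsilon_0$.

A *probabilistic automaton* with $N$ states consists of an initial distribution $\mu$, stochastic matrices $M_a$ for $a\in\Omega$, and a column vector $h\in[0,1]^N$. The *value* of $w=a_1\cdots a_m$ is $f(w)=\mu M_wh$, where $M_w=M_{a_1}\cdots M_{a_m}$.

A *restart expression* describes a random word. It is one of the following:

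- a letter;
- a concatenation $E_1\cdots E_k$, with $k\ge0$, whose parts are sampled independently;
- a loop $E^{(n)}$, with real parameter $n\ge1$. The loop stops with probability $1/(n+1)$. Otherwise, it appends a fresh sample of $E$ and restarts.

The number $J$ of rounds of a loop satisfies

$$\mathbb EJ=n,\qquad \mathbb E\,x^J=\frac1{1-n(x-1)}\quad(1\le x<1+1/n). \tag{2}$$

Let $M(E)$ be the expected matrix of the random word. It is stochastic, and it is multiplicative under concatenation. The value $f(E)=\mu M(E)h$ is an average of values of words, so

$$f(E)\le\sup_w f(w). \tag{3}$$

Fix a *width* $F$. A letter has height 0. An expression of height at most $j+1$ is a concatenation of at most $F$ *items*, each of which is an expression of height at most $j$ or a loop over one.

### 2.3. Basic Facts

**Fact 2.1** (Davis [14]). There is an absolute constant $C\ge1$ such that every martingale with $Y_0=0$ satisfies

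$$C^{-1}\,\mathbb E\max_t|Y_t|\le \mathbb E\Big(\sum_t(Y_{t+1}-Y_t)^2\Big)^{1/2}\le C\,\mathbb E\max_t|Y_t|.$$

**Fact 2.2** (Doob [15]). Let $Y$ be a nonnegative submartingale with last term $Y_{\rm end}$, and let $x>0$. Both $\Pr[\max_tY_t\ge x]$ and the expected number of upcrossings of $[0,x]$ are at most $\mathbb EY_{\rm end}/x$.

**Fact 2.3** (Savitch [16]). Nondeterministic polynomial space equals PSPACE.

## 3. STABILITY OF LONG PRODUCTS

**Lemma 3.1.** Let $c=33C^2$, and let $m,\lambda\ge1$ be integers. Let $Z$ be a martingale in $[0,1]$ with at most $m$ steps, and let $R_0,R_1,\ldots$ be deterministic sets with at most $k$ elements each. Let $\tau$ be the first time at which $Z_t\notin R_t$, or the last time if there is none. Then, for every $z\in[0,1]$,

$$\mathbb E\sum_{t<\tau}|Z_{t+1}-Z_t|\le(c\lambda^2)^k\big(\mathbb E|Z_\tau-z|+m^k2^{-\lambda}\big).$$

*Proof.* We use induction on $k$. If $k=0$, then $\tau=0$. For $k\ge1$, put

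$$\kappa=(c\lambda^2)^{k-1},\quad \zeta=2^{-\lambda},\quad \Phi=\mathbb E|Z_\tau-z|,\quad p(t)=\Pr[\tau>t].$$

The idea is to run an independent copy of $Z$. While the two copies differ, one value is unavailable to $Z$.

*Phases.* Let $t_0=0$. As long as $p(t_j)>0$, let $t_{j+1}$ be the first time with $p(t_{j+1})\le p(t_j)/2$. The steps from $t_\lambda$ on contribute at most $m\zeta$. It therefore suffices to treat at most $\lambda$ phases $[a,b)=[t_j,t_{j+1})$.

Fix a phase and condition on $\tau>a$. From time $a$ on, $Z$ is still a martingale, and the conditional expectation of $|Z_\tau-z|$ is at most $\Phi/p(a)$. Let $(Z',\tau')$ be an independent copy of this conditioned process, and put $\rho=\min(\tau,\tau',b)$. We have $\Pr[\tau'>t]>\frac12$ for $a\le t<b$. Hence the phase contributes at most

$$2p(a)\,\mathbb E\sum_{a\le t<\rho}|Z_{t+1}-Z_t|, \tag{4}$$

where expectations now refer to the conditioned pair.

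*Excursions.* Let $a=\sigma_0<\sigma_1<\cdots$ list $a$, the times in $(a,\rho)$ at which $Z_t=Z'_t$, and $\rho$. Extend the list by repeating $\rho$. There are at most $m$ nontrivial *excursions* $[\sigma_i,\sigma_{i+1}]$. Let $O_i$ be the maximum of $|Z_t-Z_{\sigma_i}|$ on the $i$th one.

Condition on the whole path of $Z'$, which leaves $Z$ a martingale. Put $R'_t=R_t\setminus\{Z'_t\}$ for $t<\min(\tau',b)$, and $R'_t=\emptyset$ afterwards. These sets have at most $k-1$ elements. A nontrivial excursion ends at the first time after $\sigma_i$ at which $Z_t\notin R'_t$.

Apply the induction hypothesis from time $\sigma_i+1$, conditionally on the history, with $z=Z_{\sigma_i}$. The first step of the excursion has size at most $O_i$. Summing over the excursions gives

$$\mathbb E\sum_{a\le t<\rho}|Z_{t+1}-Z_t|\le2\kappa\,\mathbb E\sum_iO_i+\kappa m^k\zeta. \tag{5}$$

*The difference of the copies.* Remove the conditioning on $Z'$, and let the copies move alternately:

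$$D_t=Z_t-Z'_t,\qquad D_{t+1/2}=Z_{t+1}-Z'_t.$$

This is a martingale, which we stop at $\rho$. On each excursion, its sum of squared increments is at least that of $Z$. Let $H_i$ be the maximum of $|D|$ on the $i$th nontrivial excursion, and put $H_i=0$ for the trivial ones. Two applications of Fact 2.1 give $\mathbb EO_i\le2C^2\,\mathbb EH_i$.

Optional stopping gives $\mathbb E|D_\rho|\le2\Phi/p(a)$. Every nontrivial excursion except the first starts at $D=0$. Applying Fact 2.2 to $|D|$, we obtain

$$\mathbb E\,\#\{i:H_i\ge x\}\le\min\Big(m,\frac{4\Phi}{p(a)\,x}\Big).$$

Integration over $0<x\le1$, split at $\zeta$, yields $\mathbb E\sum_iH_i\le m\zeta+4\lambda\Phi/p(a)$.

By (4) and (5), the phase contributes at most $32C^2\lambda\kappa(\Phi+m^k\zeta)$. Adding the at most $\lambda$ phases and the term $m\zeta$ proves the claim. ∎

For $m\ge2$, put $A(m)=4\big(c\lceil N\log m\rceil^2\big)^N$.

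**Theorem 3.2.** Let $P_t\approx_\delta P'_t$ be at most $m$ pairs of $N\times N$ stochastic matrices, where $\delta\le1$. For every distribution $\mu$ and every $h\in[0,1]^N$,

$$\Big|\mu\Big(\prod_tP'_t\Big)h-\mu\Big(\prod_tP_t\Big)h\Big|\le\delta A(m).$$

*Proof.* For $x\in[0,1]$, consider the Markov chain $(S_t)$ with initial distribution $\mu$ and transitions $P^x_t=(1-x)P_t+xP'_t$. Let $\mu_t$ be the distribution of $S_t$. Put $h_t=h$ at the last time, and $h_{t-1}=P^x_th_t$ before it. Then $Z_t=h_t(S_t)$ is a martingale with at most $N$ values at each time. Lemma 3.1, with $k=N$ and $\lambda=\lceil N\log m\rceil$, gives

$$\mathbb E\sum_t|Z_t-Z_{t-1}|\le A(m)/2.$$

The rows of $P'_t-P_t$ sum to zero. Hence the derivative of $\mu(\prod_tP^x_t)h$ with respect to $x$ is

$$\sum_t\sum_{s,s'}\mu_{t-1}(s)\,(P'_t-P_t)(s,s')\,\big(h_t(s')-h_{t-1}(s)\big).$$

Since $|P'_t-P_t|\le(e^\delta-1)P^x_t\le2\delta P^x_t$, its absolute value is at most $\delta A(m)$. Integrate over $x$. ∎

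## 4. PROOFS IN RESTART FORM

### 4.1. Definitions

Fix $N$, $\epsilon\in(0,1)$, and $T=2^\ell\ge4N/\epsilon$. We use the following parameters:

$$A=A(T^{N+1}),\qquad \delta=\frac{\epsilon}{20NA},\qquad \eta=\frac{\epsilon}{32NT^N},$$

$$K=N!\,\Big\lceil2+\frac{\ln(1/\eta)}{\delta}\Big\rceil^{2N^2},\qquad \Lambda=\Big\lceil2+\frac{80N\ln(1/\eta)}{\delta}\Big\rceil^{N^2}+2,$$

$$H=1+N^2\log(2/\eta),\qquad \theta=\frac{\delta}{160\Lambda H},\qquad F=\Big\lceil\frac{12\Lambda HK^2}{\theta}\Big\rceil.$$

Since $\log A=O(N\log(N\ell))$ and $\ln(1/\eta)=O(N\ell)$, we have

$$\log F\le\mathrm{poly}\big(N,\log\ell,\log(1/\epsilon)\big). \tag{6}$$

An *$r$-block* is a pair $B=(U,V)$ of stochastic matrices, of sizes $N\times r$ and $r\times N$, with all entries at least $\eta$. Its matrix is $[B]=UV$. We allow blocks as letters of expressions.

In a sequence $B_i=(U_i,V_i)$ of $r$-blocks, the *links* are the $r\times r$ stochastic matrices $C_i=V_iU_{i+1}$. Thus

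$$[B_a]\cdots[B_b]=U_aC_a\cdots C_{b-1}V_b.$$

We call $B_a,\ldots,B_b$ a *run* if $|\det(C_a\cdots C_{b-1})|\ge0.9$. A single block is a run. We divide any sequence into runs from left to right, making each run as long as possible.

We show that a run can be replaced by loops, and that many consecutive runs can be replaced by one block of smaller dimension.

### 4.2. Replacing a Run by Loops

**Lemma 4.1.** Let $B_1,\ldots,B_m$ be a run, with $m\le T$, in which at most $K/N!$ distinct blocks occur. There is an expression $E$ over these blocks, of expected length $m$, such that

$$M(E)\approx_{\delta/(2\Lambda)}[B_1]\cdots[B_m].$$

It is a concatenation of at most $F/(2\Lambda)$ items. Each item is a block, or a loop with parameter at most $T$ over a word of at most $K$ blocks.

*Proof.* *The links are close to the identity.* Put $d_i=\sum_j(1-\max_kC_i(j,k))$. Hadamard's inequality gives $|\det C_i|\le\prod_j(\max_kC_i(j,k))^{1/2}$. Hence

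$$\sum_id_i\le2\ln(10/9)<1/4.$$

Suppose that two rows of $C_i$ had their maxima in the same column. Their difference would have $\ell^1$-norm at most $\frac12$, and Hadamard's inequality would give $|\det C_i|\le\frac12$. This is impossible in a run, so the row maxima form a permutation.

We may replace $(U_i,V_i)$ by $(U_i\sigma_i^{-1},\sigma_iV_i)$ for a permutation matrix $\sigma_i$, without changing its matrix. Choose these permutations successively so that every link has its row maxima on the diagonal. There are now at most $K$ distinct blocks. Write $C_i=I+G_i$.

*Segments.* Let $X_i=U_1C_1\cdots C_{i-1}$, whose entries lie in $[\eta,1]$. Define

$$u_i(s,j)=\frac{\sum_{k\ne j}X_i(s,k)C_i(k,j)}{X_i(s,j)},\qquad g_i=d_i+\sum_{s,j}u_i(s,j).$$

Then $X_i|G_i|\le g_iX_i$. Moreover,

$$X_{i+1}(s,j)\ge X_i(s,j)\,C_i(j,j)\,(1+u_i(s,j)),\qquad \prod_iC_i(j,j)\ge\tfrac34.$$

It follows that $\sum_i\log(1+u_i(s,j))\le\log(2/\eta)$. Since $\min(1,u)\le\log(1+u)$ for $u\ge0$, we get

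$$\sum_i\min(1,g_i)\le H.$$

Divide the run from left to right into maximal *segments* $B_a,\ldots,B_b$ with $g_a+\cdots+g_{b-1}\le\theta$. Every segment except the last has $g_a+\cdots+g_b>\theta$. There are therefore at most $2H/\theta$ segments.

*Rearranging a segment.* View a segment as a walk in the complete directed graph, with self-loops, on the distinct blocks. Each edge determines a link.

Cut the walk at the first visit to each vertex, and erase cycles from each piece. The remaining *skeleton* has the same endpoints, visits every vertex of the walk, and contains at most $K^2$ blocks.

The erased edges form an integer circulation. Repeatedly subtract the largest possible multiple of a simple cycle. Each subtraction removes an edge from the support. This expresses the circulation as at most $K^2$ simple cycles $\gamma$, with integer multiplicities $1\le n_\gamma\le T$.

For each $\gamma$, choose an occurrence in the skeleton of a vertex $B$ of $\gamma$. After it, insert a loop with parameter $n_\gamma$ whose body goes once around $\gamma$ and ends with $B$. The resulting random word begins with $B_a$ and ends with $B_b$. By (2), it uses each edge as often, in expectation, as the original segment does.

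*The error of the rearrangement.* Let $\|G\|$ be the least $y$ such that $X_a|G|\le yX_a$. This is a submultiplicative norm. For $a\le i\le b$, we have

$$(1-\theta)X_a\le X_i\le e^\theta X_a.$$

Hence $\|G_i\|\le2g_i$ for $a\le i<b$, and

$$y:=\sum_{a\le i<b}\|G_i\|\le2\theta\le1/10.$$

Consider any walk with links $I+G_e$, and put $Y=\sum_e\|G_e\|$. Expanding the product gives

$$\Big\|\prod_e(I+G_e)-I-\sum_eG_e\Big\|\le e^Y-1-Y. \tag{7}$$

For our random walk, $\mathbb E\sum_eG_e=\sum_iG_i$ and $\mathbb EY=y$. Let $y_0$ and $y_\gamma$ be the sums of the norms along the skeleton and along $\gamma$. Then $y=y_0+\sum_\gamma n_\gamma y_\gamma$, and $e^{y_\gamma}-1\le y_\gamma(1+y)$. By (2),

$$\mathbb Ee^Y=e^{y_0}\prod_\gamma\frac1{1-n_\gamma(e^{y_\gamma}-1)}\le\frac1{1-y(1+y)}\le1+y+4y^2.$$

Let $\Pi=C_a\cdots C_{b-1}$, and let $\Pi'$ be the expected product of the links of the random walk. By (7), each is within $4y^2$ of $I+\sum_iG_i$. Thus $\|\Pi'-\Pi\|\le32\theta^2$. Since $X_a\Pi=X_b\ge(1-\theta)X_a$ and $\theta\le1/20$, we conclude that

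$$X_a\Pi'\approx_{40\theta^2}X_b.$$

Rearrange all segments independently. The links between segments do not change, and all the matrices being multiplied are nonnegative. The errors therefore add up to at most

$$40\theta^2\cdot\frac{2H}{\theta}=\frac{\delta}{2\Lambda}.$$

The number of items is at most $2K^2\cdot2H/\theta\le F/(2\Lambda)$. Finally, undo the permutations, which changes no block matrix. ∎

### 4.3. Reducing the Dimension

**Lemma 4.2.** Let $B_a,\ldots,B_b$ consist of at least $\Lambda$ consecutive runs from the division of a sequence of $r$-blocks. Then there is an $(r-1)$-block $B'$ with $[B']\approx_\delta[B_a]\cdots[B_b]$.

*Proof.* Let there be $n\ge\Lambda$ runs. For $j<n$, let $Y_j$ be the product of the links from the first block of run $j$ to the first block of run $j+1$. By maximality, $|\det Y_j|<0.9$. In particular, $r\ge2$. We have

$$[B_a]\cdots[B_b]=U_aY_1\cdots Y_{n-1}\,R\,V_b,$$

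where $R$ is the product of the links inside the last run.

Put $W_j=Y_j\cdots Y_{n-1}$ and $\delta_1=\delta/(80N)$. Classify the $W_j$ by the integers $\lfloor\ln x/\delta_1\rfloor$, where $x$ ranges over their entries. There are fewer than $n-1$ classes, so $W_j\approx_{\delta_1}W_{j'}$ for some $j<j'$. With $W=W_{j'}$ and $Y=Y_j\cdots Y_{j'-1}$, this reads

$$YW\approx_{\delta_1}W,\qquad|\det Y|<0.9.$$

Some diagonal entry satisfies $1-Y(k,k)>1/(20r)$. Otherwise, Gershgorin's theorem would give $|\det Y|\ge(1-1/(10r))^r\ge0.9$.

Let $w_k$ be row $k$ of $W$. Row $k$ of $YW$ equals $Y(k,k)w_k+(1-Y(k,k))w$, where $w$ is a convex combination of the other rows of $W$. Therefore

$$|w-w_k|\le40r\delta_1w_k\le(\delta/2)w_k.$$

Let $W'$ be $W$ with row $k$ deleted. Replacing $w_k$ by $w$ gives $W\approx_\delta SW'$, where $S$ is an $r\times(r-1)$ stochastic matrix containing all rows of the identity matrix of order $r-1$. Take

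$$B'=\big(U_aY_1\cdots Y_{j'-1}S,\ W'RV_b\big).$$

Both factors are stochastic and have all entries at least $\eta$. ∎

### 4.4. The Normal Form

Fix $\mu$ and $h$. The value of a sequence of blocks is $\mu[B_1]\cdots[B_m]h$.

**Lemma 4.3.** Let $1\le r\le N$. For every sequence of at most $T$ $r$-blocks, there is an expression over those blocks whose value differs by at most $r(5\delta A+1/T)$. It has height at most $2r$, width $F$, loop parameters at most $T$, and expected length at most $T^r$.

*Proof.* Classify the blocks by the integers $\lfloor\ln x/\delta\rfloor$, where $x$ ranges over the entries of both factors. Replace each block by the first block of its class. At most $K/N!$ distinct blocks remain. Each block matrix changes within $\approx_{2\delta}$, so the value changes by at most $2\delta A$ by Theorem 3.2.

Divide the new sequence into runs. If there are fewer than $\Lambda$, concatenate the expressions of Lemma 4.1. The result has height at most 2, and its matrix is $\approx_\delta$ to the product of the sequence. This proves the claim in that case, which always occurs when $r=1$.

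Otherwise, we use induction on $r$. Divide the runs into consecutive groups of between $\Lambda$ and $2\Lambda$ runs each. Let $P_j$ be the product of the block matrices in group $j$. Lemmas 4.1 and 4.2 give an expression $E_j$ and an $(r-1)$-block $B'_j$ with

$$M(E_j)\approx_\delta P_j\approx_\delta[B'_j].$$

Each $E_j$ has height at most 2, width $F$, and expected length at most $T$.

Replacing all $P_j$ by $[B'_j]$ changes the value by at most $\delta A$. Apply the induction hypothesis to the sequence $(B'_j)$, obtaining an expression $E'$. Then substitute $E_j$ for every occurrence of $B'_j$ in $E'$.

To bound the effect of this substitution, condition on the word sampled from $E'$. If its length is at most $T^{N+1}$, Theorem 3.2 bounds the change by $2\delta A$. Longer words have total probability at most $1/T$ by Markov's inequality.

This stage thus adds at most $5\delta A+1/T$ to the error. It adds at most 2 to the height, and multiplies the expected length by at most $T$. ∎

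**Theorem 4.4.** For every probabilistic automaton with $N$ states and every word $w$ with $|w|\le T$, there is a restart expression $E$ with $|f(E)-f(w)|\le\epsilon$. It has height at most $2N$, width $F$, and loop parameters at most $T$.

*Proof.* Let $\mathbf J$ be the all-ones matrix. Associate with each letter $a$ the $N$-block

$$B_a=\big((1-N\eta)M_a+\eta\mathbf J,\ (1-N\eta)I+\eta\mathbf J\big).$$

Every row of $[B_a]$ is within $\ell^1$-distance $4N\eta$ of the corresponding row of $M_a$. Exchanging letters and blocks in a random word of expected length at most $T^N$ therefore changes its value by at most $4N\eta T^N=\epsilon/8$.

Replace the letters of $w$ by blocks, apply Lemma 4.3 with $r=N$, and change the blocks back to letters. The total error is at most

$$\epsilon/4+N(5\delta A+1/T)\le3\epsilon/4.\qquad∎$$

## 5. CHARACTERIZATION OF ONE-WAY PROOF SYSTEMS

### 5.1. Evaluating Restart Expressions

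Automata given to our algorithms have rational entries, and all numbers are written in binary.

**Theorem 5.1.** Given a probabilistic automaton, an integer $\ell$, and rationals $v$ and $\beta\in(0,1)$, the following cases can be distinguished in polynomial space:

1. $f(w)\ge v+\beta$ for some word with $|w|\le2^\ell$;
2. $f(w)\le v$ for all words.

Since $\ell$ is written in binary, the word in case 1 may have doubly exponential length.

*Proof.* Put $\epsilon=\beta/4$, and increase $\ell$ if necessary so that $T=2^\ell\ge4N/\epsilon$. We guess an expression as in Theorem 4.4 and evaluate it while guessing it.

*Evaluating a loop.* Let $P=M(E)$. Row $s$ of $M(E^{(n)})$ is the exit distribution of the following chain started at $s$. At state $u$, the chain takes an exit labelled $u$ with probability $1/(n+1)$, and otherwise moves according to $P$.

A self-loop only restarts the choice made at its state. As in (1), it can be deleted, and only the ratios of the other probabilities matter. We may thus use the weights

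$$\omega(u,u')=nP(u,u')\quad(u'\ne u),\qquad\omega(u,\mathrm{exit}_u)=1,$$

with all other weights zero. To eliminate a state $q\ne s$, add

$$\frac{\omega(u,q)\,\omega(q,x)}{\sum_{x'}\omega(q,x')}$$

to $\omega(u,x)$ for every remaining state $u\ne q$ and every state or exit $x\notin\{u,q\}$. Then delete $q$. This preserves the exit distribution, and every denominator is at least 1. When only $s$ remains, normalize its exit weights. No subtraction is used.

*Precision.* Store each number as zero or in floating point, with $b$ bits each for the mantissa and the exponent. Each operation is accurate within $\approx_\xi$, where $\xi=2^{2-b}$. Rounding the input entries and the loop parameters has the same accuracy.

An elimination changes an error bound $e$ to at most $3e+O(N)\xi$. A loop therefore changes it to at most $2^{O(N)}(e+\xi)$, and a concatenation to at most $F(e+O(N)\xi)$. At height $2N$, the error is at most

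$$\big(F2^{O(N)}\big)^{2N}\xi.$$

The same recurrences bound the absolute logarithm of every nonzero number by $(F2^{O(N)})^{2N}$ times the sum of $\ell$ and the input size. By (6), a polynomial $b$ prevents overflow and underflow, and gives the value with additive error at most $\epsilon$.

*The algorithm.* Guess the expression from left to right, with floating-point loop parameters in $[1,T]$. The recursion has $O(N)$ levels. Each level stores a partial product, a loop parameter, and a counter bounded by $F$. Accept if the computed value is at least $v+2\epsilon$.

In case 1, Theorem 4.4 supplies an accepting guess. In case 2, no guess is accepted, by (3). Fact 2.3 completes the proof. ∎

### 5.2. Safety Values

Suppose that an automaton has an absorbing state $\mathrm{rej}$. Its *safety value* $\mathrm{val}$ is the supremum, over infinite words, of the probability of never entering $\mathrm{rej}$. A set $Q$ of states is *safe* if, on some infinite word, $\mathrm{rej}$ is never reached with positive probability from any state of $Q$. Let $\mathbf 1_Q$ be its indicator vector.

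The next lemma is a form of the convergence argument of Condon and Lipton [4].

**Lemma 5.2.** Let $p$ be the least nonzero transition probability, and let $\epsilon\in(0,1)$.

1. For every finite word $w$ and every safe set $Q$, $\mu M_w\mathbf 1_Q\le\mathrm{val}$.
2. For some safe set $Q$ and some $w$ with $|w|\le2^NN/(\epsilon p^{2^N})$, we have $\mu M_w\mathbf 1_Q\ge\mathrm{val}-2\epsilon$.

*Proof.* For the first claim, continue $w$ with a word witnessing that $Q$ is safe.

For the second, take an infinite word that avoids $\mathrm{rej}$ with probability at least $\mathrm{val}-\epsilon$. Let $\mu_t$ be the distribution after $t$ letters, and put

$$Q_t=\{s\ne\mathrm{rej}:\mu_t(s)\ge\epsilon/N\}.$$

Then $\mu_t\mathbf 1_{Q_t}\ge\mathrm{val}-2\epsilon$.

If $Q_t$ is not safe, then $\mathrm{rej}$ is reachable from it within the next $2^N$ letters. Otherwise, the set of reachable states would repeat, and repeating the letters in between would show that $Q_t$ is safe. Hence the probability of $\mathrm{rej}$ grows by at least $(\epsilon/N)p^{2^N}$ over those letters.

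This can happen for at most $N/(\epsilon p^{2^N})$ of the times $t=0,2^N,2\cdot2^N,\ldots$. Take the first of these times at which $Q_t$ is safe. ∎

**Theorem 5.3.** Given an automaton, $v$, and $\beta\in(0,1)$, the cases $\mathrm{val}\ge v+\beta$ and $\mathrm{val}\le v$ can be distinguished in polynomial space.

*Proof.* A set is safe exactly when, in the subset graph, it has a path to a cycle using only sets that omit $\mathrm{rej}$. This can be tested in polynomial space by Fact 2.3.

Apply Lemma 5.2 with $\epsilon=\beta/4$. Its length bound is at most $2^\ell$ for an integer $\ell$ with polynomially many bits. For each safe set $Q$, run the algorithm of Theorem 5.1 with $h=\mathbf 1_Q$ and gap $\beta/2$. Accept if one of these runs reports case 1. ∎

### 5.3. The Characterization

**Theorem 5.4.** For every space-constructible $s(n)\ge\log n$,

$$\text{oneway-IP}(s)=\mathrm{DSPACE}\big(2^{O(s)}\big).$$

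*Proof.* *Upper bound.* Fix a verifier and an input. Form an automaton whose states are the configurations in which the verifier requests a proof symbol. Add three absorbing states, for acceptance, rejection, and running forever without another request. There are $N=2^{O(s)}$ states.

Let $M_a$ describe the computation from receiving $a$ to the next of these states. Let $\mu$ describe the computation before the first request. Their entries are hitting probabilities of finite Markov chains with fair-coin transitions. They are therefore rational numbers computable in time $2^{O(s)}$.

The safety value is at least $1-\epsilon_0$ for members and at most $\epsilon_0$ for nonmembers. Theorem 5.3 distinguishes these cases in space $2^{O(s)}$.

*Lower bound.* This direction is known [6], and we include the argument. Let $L$ be decided by a deterministic machine in space $2^{O(s)}$. Choose a power of two $d=2^{O(s)}$ such that configurations have length $d$ and the machine halts in fewer than $2^d-1$ steps. A *record* is a configuration followed by a $d$-bit step number.

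The proof consists of rounds, each listing the records of the computation. The verifier checks the format and the first record of each round directly. It rejects on a rejecting configuration or an all-ones step number. A round ends at an accepting configuration.

For every two consecutive records of a round, the verifier chooses a fresh random position among the $2d$ positions. While reading the first record, it computes the symbol that should occupy this position in the second. It rejects if the comparison fails, and it accepts after $4d$ completed rounds. All of this takes space $O(s)$.

Members are accepted with certainty. For a nonmember, consider a proof that passes the direct checks. Every completed round contains an incorrect pair of records. An infinite round contains infinitely many, because the step number cannot increase forever. Each incorrect pair is detected independently with probability at least $1/(2d)$. The rejection probability is therefore at least $1-e^{-2}$. ∎

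**Corollary 5.5.** $\text{oneway-IP}(\log n)=\mathrm{PSPACE}$. In particular, finite-state one-way verifiers verify only languages in PSPACE.

**Corollary 5.6.** The promise problem of Theorem 5.3 is PSPACE-complete, already for $v=\beta=1/3$.

*Proof.* Apply the construction in the upper bound of Theorem 5.4 to the logarithmic-space verifier in its lower bound. ∎

Call a verifier *weak* if nonmembers need only be accepted with probability at most $\epsilon_0$. Without a length bound, weak finite-state verifiers verify all recursively enumerable languages [4].

**Corollary 5.7.** Suppose that a weak logarithmic-space one-way verifier for $L$ accepts each member, on a suitable proof, with probability at least $1-\epsilon_0$ after reading at most $2^{2^{\mathrm{poly}(n)}}$ symbols. Then $L\in\mathrm{PSPACE}$.

*Proof.* Apply Theorem 5.1 to the verifier's automaton, with $h$ the indicator of the accepting state. ∎

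## 6. CONCLUSION

One-way verifiers with space $s\ge\log n$ and no time limit verify exactly $\mathrm{DSPACE}(2^{O(s)})$. The reason is that every relevant proof can be imitated by restart loops nested to depth linear in the number of configurations. Polynomially many bits suffice to evaluate these loops.

Our argument does not cover verifiers that send messages to the prover. Such a prover may learn a secret from arbitrarily small biases in the messages, so Theorem 3.2 does not carry over to the value of the interaction. It is known that these systems verify all of EXP with logarithmic space [6].

**Open Problem 1.** Do logarithmic-space interactive proof systems with private coins, which reject nonmembers with high probability, verify only languages in EXP?

**Open Problem 2.** Is there a fixed space bound $s$ such that finite-state one-way verifiers verify exactly $\mathrm{NSPACE}(s)$?

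## REFERENCES

1. A. Yakaryılmaz, *Classical and Quantum Computation with Small Space Bounds*, PhD thesis, Boğaziçi University; arXiv, 2011.
2. A. Yakaryılmaz and A. C. C. Say, "Succinctness of two-way probabilistic and quantum finite automata", *Discrete Mathematics and Theoretical Computer Science* 12, 2010.
3. C. Dwork and L. Stockmeyer, "Finite state verifiers I: The power of interaction", *Journal of the ACM* 39, 1992.
4. A. Condon and R. J. Lipton, "On the complexity of space bounded interactive proofs", *FOCS*, 1989.
5. A. Condon, "The complexity of the max word problem and the power of one-way interactive proof systems", *Computational Complexity* 3, 1993.
6. A. Condon, "The complexity of space bounded interactive proof systems", in *Complexity Theory: Current Research*, Cambridge University Press, 1993.
7. C. Dwork and L. Stockmeyer, "A time complexity gap for two-way probabilistic finite-state automata", *SIAM Journal on Computing* 19, 1990.
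8. C. A. O'Cinneide, "Entrywise perturbation theory and error analysis for Markov chains", *Numerische Mathematik* 65, 1993.
9. I. M. Sonin, "The decomposition-separation theorem for finite nonhomogeneous Markov chains and related problems", *IMS Collections* 4, 2008.
10. B. Chazelle, "The total $s$-energy of a multiagent system", *SIAM Journal on Control and Optimization* 49, 2011.
11. D. Kirsten, "Distance desert automata and the star height problem", *RAIRO Theoretical Informatics and Applications* 39, 2005.
12. N. Fijalkow, H. Gimbert, E. Kelmendi, and Y. Oualhadj, "Deciding the value 1 problem for probabilistic leaktight automata", *Logical Methods in Computer Science* 11, 2015.
13. W. K. Grassmann, M. I. Taksar, and D. P. Heyman, "Regenerative analysis and steady state distributions for Markov chains", *Operations Research* 33, 1985.
14. B. Davis, "On the integrability of the martingale square function", *Israel Journal of Mathematics* 8, 1970.
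15. J. L. Doob, *Stochastic Processes*, Wiley, 1953.
16. W. J. Savitch, "Relationships between nondeterministic and deterministic tape complexities", *Journal of Computer and System Sciences* 4, 1970.
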